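# RUIN PROBABILITIES IN FINITE TIME FOR GENERAL PERTURBED RISK PROCESSES

Claude

*Autonomous unpublished manuscript*

We study ruin before a fixed time for a risk process whose claims form a subordinator and whose perturbation is a spectrally negative Lévy process. Given the sizes of the jumps and the final surplus $y$, we show that the ruin probability is exactly $\mathbb{E}e^{-\gamma y}$, where $\gamma$ is the root of an explicit random Lundberg equation. This gives a Wiener–Hopf type decomposition at a fixed time, sharp two-sided bounds for the survival probability, and a Lundberg inequality which is valid conditionally on the claims. We also derive a Pollaczek–Hinchin formula for a finite horizon.

*AMS subject classifications.* Primary 60G51; secondary 60G09, 60E15, 91B30.

*Key words and phrases.* Risk theory, finite-time ruin, Pollaczek–Hinchin formula, Lundberg inequality, spectrally negative Lévy process, exchangeable increments.

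## 1. Introduction

In the Cramér–Lundberg model, two results describe ruin in infinite time. Lundberg's inequality bounds its probability by $e^{-\gamma x}$, where $x$ is the initial capital and $\gamma$ is the adjustment coefficient. The Pollaczek–Hinchin formula gives the exact value as a geometric sum of ladder heights (see [2]). Huzak, Perman, Šikić and Vondraček [9] extended the latter to the general perturbed risk process $X(t)=ct-C(t)+Z(t)$, where $C$ is a subordinator and $Z$ is a centered Lévy process with no positive jumps. They obtained the survival probability

$$\theta(x)=(1-\rho)\sum_{n=0}^\infty \rho^n\,(G^{(n+1)*}*H^{n*})(x),\tag{1.1}$$

with $H$ determined by the claims and $G$ by the premium rate and the perturbation. They explained it by splitting the ladder height process into a part due to $C$ and a part due to $Z$.

For a finite horizon $t$ the known formulae are less transparent. Takács [16] used the ballot theorem to write the ruin probability as an integral involving the laws of $X(s)$ for all $s\le t$. Michna, Palmowski and Pistorius [12] and Chaumont and Małecki [5] gave formulae of this type for unbounded variation. Picard and Lefèvre [13] expressed the survival probability for integer claims through Appell polynomials. The stick-breaking representation (see González Cázares and Mijatović [7]) writes the infimum of any Lévy process as an infinite series of increments. When there are $n$ claims of equal size, the problem is that of the one-sided Kolmogorov–Smirnov statistic, solved by Birnbaum and Tingey [4].

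Our aim is an exact formula for a finite horizon which is as simple as Lundberg's bound, and in which each claim enters through a single additive term. Let $J_1\ge J_2\ge\cdots$ be the absolute sizes of the jumps of $X$ in $[0,t]$, and let $\mathcal G$ be the $\sigma$-algebra generated by these sizes and by $X(t)$. Let $\varsigma^2$ be the Gaussian coefficient, and let $e_1,e_2,\dots$ be independent standard exponential variables, independent of $X$. Define $\gamma$ as the positive root of

$$\frac{\varsigma^2t}{2}\gamma^2+\sum_i (J_i\gamma-e_i)^+=x\gamma,\tag{1.2}$$

with $\gamma=\infty$ if there is none. Our main result, proved in Section 4, is

$$\mathbb P\Big(\inf_{s\le t}X(s)<-x\,\Big|\,\mathcal G\Big)=\mathbb E\big[e^{-\gamma\,(x+X(t))^+}\,\big|\,\mathcal G\big].\tag{1.3}$$

It requires no moments, densities or net profit condition. The times of the jumps do not appear on the right-hand side. In fact the formula holds for every prescribed list of claim sizes with uniform arrival times, so it also covers dependent claims and mixed Poisson arrivals. From it we obtain the joint law of $X(t)$ and the infimum through one random root. We also show that a single number determines the conditional survival probability within a factor $1.3$.

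Section 3 precedes this with the finite-horizon form of (1.1). It is a short consequence of classical identities and involves the law of $X$ at time $t$ only.

In Section 5 we use (1.3) to prove that, for every $\lambda>0$,

$$\mathbb P\Big(\inf_{s\le t}X(s)<-x\,\Big|\,\mathcal G\Big)\le e^{\lambda^2J_1^2/8}\max_{0\le s\le t}\mathbb E\big[e^{-\lambda(x+X(s))}\,\big|\,\mathcal G\big].\tag{1.4}$$

Without the conditioning, the analogous bound is Doob's inequality and needs no prefactor. Given $\mathcal G$ the increments are dependent, and we show that a prefactor is then necessary. It follows from the proof that, when $X(t)\le0$, the conditional ruin probability is at most that of a Brownian bridge whose variance is the realized quadratic variation with the largest jump counted twice.

We close the Introduction with the sources of some ingredients. The variables $e_i/J_i$ are the clocks in the construction of inhomogeneous continuum random trees by Aldous and Pitman [1], and that construction suggested (1.3). The polynomial recursion in Section 4 is the Appell property used in [13]. The two-dimensional subordinator of Section 3 appears in Duquesne and Le Gall [6]. A saddle point argument related to ours in Section 5 was used by Reeve [15] for equal jumps. We have not found (1.3) or (1.4) in the literature.

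## 2. Setting and notation

Let $c>0$. Let $C$ be a nonzero subordinator without drift, with Lévy measure $\nu$ and Laplace exponent $\Phi_C$. Let $Z$ be independent of $C$, with

$$\psi_Z(\beta):=\log\mathbb Ee^{\beta Z(1)}=\frac{\varsigma^2}{2}\beta^2+\int_{(0,\infty)}(e^{-\beta a}-1+\beta a)\,\Pi(da),$$

where $\int(a\wedge a^2)\,\Pi(da)<\infty$. The risk process $X(t)=ct-C(t)+Z(t)$ has Laplace exponent $\psi(\beta)=c\beta-\Phi_C(\beta)+\psi_Z(\beta)$. We write $\Phi$ for the right inverse of $\psi$, and put

$$I(t):=\inf_{s\le t}X(s),\qquad \theta(x,t):=\mathbb P(I(t)\ge -x).$$

In Section 3 we assume that $d:=c-\mathbb EC(1)>0$, and put $\rho:=\mathbb EC(1)/c$. In Sections 4 and 5, $X$ may be any Lévy process with no positive jumps whose paths are not a.s. nonincreasing.

We need two identities from [3], Chapter VII. The Wiener–Hopf factorization states that, for $q,\alpha,\beta>0$ with $\alpha\neq\Phi(q)$,

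$$\int_0^\infty e^{-qt}\,\mathbb E\big[e^{\alpha I(t)-\beta(X(t)-I(t))}\big]\,dt=\frac{\Phi(q)-\alpha}{(q-\psi(\alpha))(\Phi(q)+\beta)}.\tag{2.1}$$

Kendall's identity, after a Laplace transform in time, states that

$$\int_0^\infty e^{-qt}\,\frac wt\,\mathbb P(X(t)\in dw)\,dt=e^{-\Phi(q)w}\,dw,\qquad w>0.\tag{2.2}$$

Next we describe $X$ given $\mathcal G$. A *claim list* is a sequence $\mathbf a=(v;a_1,a_2,\dots)$ with $v\ge0$, $a_1\ge a_2\ge\cdots\ge0$ and

$$V:=v+\sum_i a_i^2<\infty .$$

We call the list *finite* if $v=0$ and only finitely many $a_i$ are nonzero. Let $U_1,U_2,\dots$ be uniform on $[0,1]$ and let $B$ be a standard Brownian bridge, all independent. Put

$$Y(s):=\sqrt v\,B(s)+\sum_i a_i(\mathbb 1_{\{U_i\le s\}}-s),\qquad 0\le s\le1.$$

By Kallenberg's theorem on processes with exchangeable increments ([10], Theorem 3.15), the series converges uniformly a.s. The same theorem shows that, given $\mathcal G$, the process $(X(st),\,0\le s\le 1)$ has the law of $sX(t)-Y(s)$ for the list $(\varsigma^2t;J_1,J_2,\dots)$.

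For $x,y>0$ define

$$\Psi(x,y):=\mathbb P\big(Y(s)>(1-s)x+sy\ \text{ for some } s\in[0,1]\big).\tag{2.3}$$

This is the ruin probability of a company which starts with capital $x$, ends with capital $y$, and pays the claims of the list at uniform times. For the list of $X$ we have

$$\mathbb P(I(t)<-x\mid\mathcal G)=\Psi(x,x+X(t))\quad\text{on }\{x+X(t)>0\}.\tag{2.4}$$

## 3. Laplace transform approach

Over a finite horizon one has to record, at each ladder step, both the new height and the part of the jump needed to reach the old record. For a measure $\mu$ on $(0,\infty)$, let $\mu^\sharp$ be the image of $\mathbb 1_{\{0<u<a\}}\,du\,\mu(da)$ under $(u,a)\mapsto(u,a-u)$.

Put $\mathbf H:=\nu^\sharp/\mathbb EC(1)$. This is the joint law of overshoot and undershoot found in [9], Theorem 4.7, and its first marginal is $H$. We write $\mathcal L$ for the two-dimensional Laplace transform. Since $\int_0^ae^{-\alpha u-\beta(a-u)}du=(e^{-\beta a}-e^{-\alpha a})/(\alpha-\beta)$,

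$$\frac{\Phi_C(\alpha)-\Phi_C(\beta)}{\alpha-\beta}=\mathbb EC(1)\,\mathcal L\mathbf H(\alpha,\beta),$$

$$\frac{\psi_Z(\alpha)-\psi_Z(\beta)}{\alpha-\beta}=\frac{\varsigma^2}2(\alpha+\beta)+\int(1-e^{-\alpha u-\beta w})\,\Pi^\sharp(du,dw).$$

The last expression is the Laplace exponent of a two-dimensional subordinator. Let $\mathbf G$ be the law of this subordinator at an independent exponential time with parameter $c$. Its first marginal is $G$. We obtain

$$\frac{d\,(\alpha-\beta)}{\psi(\alpha)-\psi(\beta)}=\frac{d}{c/\mathcal L\mathbf G-\mathbb EC(1)\mathcal L\mathbf H}=(1-\rho)\sum_{n=0}^\infty\rho^n(\mathcal L\mathbf G)^{n+1}(\mathcal L\mathbf H)^n.\tag{3.1}$$

Let $(L,R)$ be a random vector, independent of $X$, with Laplace transform (3.1).

THEOREM 3.1. *For every $t>0$ and every bounded Borel function $f$,*

$$\mathbb Ef(-I(t),X(t)-I(t))=\frac{\mathbb E[X(t)f(L,X(t)-R);\,X(t)>R]}{\mathbb EX(t)}.\tag{3.2}$$

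*In particular, for $x\ge0$,*

$$\theta(x,t)=\frac1{ct}\sum_{n=0}^\infty\rho^n\int_{[0,x]\times[0,\infty)}\mathbb E[X(t);X(t)>w]\;(\mathbf G^{(n+1)*}*\mathbf H^{n*})(du,dw).\tag{3.3}$$

PROOF. It suffices to take $f(u,w)=e^{-\alpha u-\beta w}$. By (2.2) and (3.1), the Laplace transform in $t$ of the right-hand side of (3.2) is

$$\frac{\mathbb E\,e^{-\alpha L-\Phi(q)R}}{d\,(\Phi(q)+\beta)}=\frac{\Phi(q)-\alpha}{(q-\psi(\alpha))(\Phi(q)+\beta)}.$$

By (2.1), formula (3.2) holds for almost every $t$.

The marginals of $\mathbf G$ and $\mathbf H$ have no atoms in $(0,\infty)$, so $\mathbb P(X(t)=R>0)=0$. Moreover, $X$ is a.s. continuous at each fixed time, and $\sup_{s\le t}X(s)$ is integrable. Hence both sides of (3.2) are continuous in $t$, and (3.2) holds for all $t$. Formula (3.3) follows because $(1-\rho)/\mathbb EX(t)=1/(ct)$. □

Letting $t\to\infty$ in (3.3) gives (1.1). For $Z=0$ and $x=0$ one obtains the ballot formula $\theta(0,t)=\mathbb EX(t)^+/(ct)$.

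## 4. Decomposition of the infimum at a fixed time

Fix a claim list and define

$$T(r):=\frac{vr}2+\sum_i\Big(a_i-\frac{e_i}r\Big)^+,\qquad r>0.\tag{4.1}$$

We have $\mathbb E(a-e_1/r)^+=\int_0^a(1-e^{-rb})\,db\le ra^2/2$, so $\mathbb ET(r)\le Vr/2$. Hence $T$ is a.s. finite and continuous, and $T(0+)=0$. It is nondecreasing, and strictly increasing once it is positive. Its limit $T(\infty)$ is infinite if $v>0$, and equals $\sum_i a_i$ if $v=0$.

For $x>0$ let

$$\gamma=\gamma(x):=\inf\{r>0:T(r)>x\}\in(0,\infty].$$

Then $T(r)<x$ for $r<\gamma$, and $T(r)>x$ for $r>\gamma$. The map $x\mapsto\gamma(x)$ is continuous into $(0,\infty]$. For the list of $X$, the variable $\gamma$ is the root of (1.2).

We begin with finite lists. Let $N$ be the set of indices of the nonzero claims. For $A\subset N$ write $a_A=\sum_{i\in A}a_i$. If $a_A>x$, define on $(0,\infty)^A$ the linear function and the cone

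$$g_A(z):=\frac{\sum_{i\in A}z_i}{a_A-x},\qquad K_A:=\{z: z_i<a_i\,g_A(z)\text{ for all }i\in A\},$$

and put

$$b_A:=\int_{K_A}e^{-g_A(z)}\,dz .$$

If $a_A\le x$, put $b_A:=0$. The number $b_A$ depends on $x$ and on the claims in $A$, but not on the other claims.

LEMMA 4.1. *Let the list be finite, with $a_N>x$. Let $y\ge0$ and $p:=a_N-x+y$. Then*

$$\mathbb Ee^{-y\gamma}=\sum_{A\subset N}b_A\,p^{-|A|}.\tag{4.2}$$

PROOF. Here $\gamma<\infty$ and $T(\gamma)=x$. Let $\mathcal A:=\{i:e_i<a_i\gamma\}$. On $\{\mathcal A=A\}$ the equation $T(\gamma)=x$ reads $\sum_{i\in A}e_i=(a_A-x)\gamma$.

Therefore $\mathcal A=A$ if and only if $a_A>x$, the vector $z=(e_i)_{i\in A}$ lies in $K_A$, and $e_i\ge a_ig_A(z)$ for all $i\notin A$. In that case $\gamma=g_A(z)$. Integrating first over the $e_i$ with $i\notin A$, we get

$$\mathbb E[e^{-y\gamma};\mathcal A=A]=\int_{K_A}e^{-y g_A(z)}\,e^{-(a_N-a_A)g_A(z)}\,e^{-(a_A-x)g_A(z)}\,dz=\int_{K_A}e^{-p\,g_A(z)}\,dz .$$

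Since $K_A$ is a cone and $g_A$ is linear, the last integral equals $b_Ap^{-|A|}$. □

Taking $y=0$ in (4.2) gives the identity

$$\sum_{A\subset N}b_A\,(a_N-x)^{-|A|}=1\qquad\text{whenever }a_N>x.\tag{4.3}$$

It supplies the boundary condition in the next proof.

PROPOSITION 4.2. *For a finite list and $x,y>0$, we have $\Psi(x,y)=\mathbb Ee^{-y\gamma(x)}$.*

PROOF. If $a_N\le x$, both sides vanish. Otherwise $p=a_N-x+y>0$ is the total premium. Measure time by the premium collected, so that the arrival times $s_i=pU_i$ are uniform on $[0,p]$. Ruin occurs if and only if

$$\max_{i\in A}s_i<a_A-x\quad\text{for some nonempty }A\subset N.\tag{4.4}$$

Let $Q_N(p)$ be the Lebesgue measure of the set of $s\in[0,p]^N$ satisfying (4.4), so that $\Psi(x,y)=Q_N(p)/p^{|N|}$. We prove by induction on $|N|$ that

$$Q_N(p)=\sum_{A\subset N}b_A\,p^{|N|-|A|},\qquad p\ge(a_N-x)^+.\tag{4.5}$$

If $a_N\le x$, both sides are zero. Suppose that $p_0:=a_N-x>0$. Taking $A=N$ in (4.4) shows that $Q_N(p_0)=p_0^{|N|}$. By (4.3), formula (4.5) holds at $p=p_0$.

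Now let $p>p_0$. If the largest coordinate of $s$ is $s_i>p_0$, then no set containing $i$ satisfies the inequality in (4.4). Decomposing according to the largest coordinate gives

$$Q_N(p)=Q_N(p_0)+\sum_{i\in N}\int_{p_0}^pQ_{N\setminus\{i\}}(u)\,du.$$

By the induction hypothesis,

$$\sum_{i\in N}Q_{N\setminus\{i\}}(u)=\sum_{A\subsetneq N}(|N|-|A|)\,b_A\,u^{|N|-|A|-1}.$$

This is the derivative of the right-hand side of (4.5), which proves (4.5). The proposition now follows from Lemma 4.1. □

To pass to a general list $\mathbf a$, let $\mathbf a^{(n)}$ be the finite list consisting of $a_1,\dots,a_n$ and $n$ additional claims of size $\sqrt{v/n}$. The additional claims get their own independent uniform and exponential variables. An index $n$ will mark the objects attached to $\mathbf a^{(n)}$.

LEMMA 4.3. *For every $x>0$, $\gamma_n(x)\to\gamma(x)$ in probability, as variables in $[0,\infty]$.*

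PROOF. Fix $r>0$ and put $h=\sqrt{v/n}$. The contribution of the additional claims to $T_n(r)$ has mean $n\int_0^h(1-e^{-rb})\,db$, which tends to $vr/2$. Its variance is at most $nrh^3/3$, which tends to $0$. Hence $T_n(r)\to T(r)$ in probability. The lemma follows because $T(r)<x$ for $r<\gamma$ and $T(r)>x$ for $r>\gamma$. □

We can now prove the main result.

THEOREM 4.4. *For every claim list and all $x,y>0$,*

$$\Psi(x,y)=\mathbb Ee^{-y\gamma(x)}=\mathbb P\big(T(e_0/y)>x\big),\tag{4.6}$$

*where $e_0$ is a further independent standard exponential variable. Consequently, (1.3) holds for all $x,t>0$.*

PROOF. The second equality holds because both sides equal $\mathbb P(\gamma<e_0/y)$.

Put $F(x,y):=\mathbb Ee^{-y\gamma(x)}$, which is a continuous function. By Proposition 4.2 and Lemma 4.3, $\Psi_n\to F$ pointwise.

By Donsker's theorem for empirical processes, the additional claims contribute to $Y_n$ a process which converges in law to $\sqrt v\,B$. The remaining part of $Y_n$ is independent of it and converges uniformly. Hence $M_n:=\sup_s[Y_n(s)-(1-s)x-sy]$ converges in law to the corresponding supremum $M$ for $Y$. For $\varepsilon>0$ the portmanteau theorem gives

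$$F(x+\varepsilon,y+\varepsilon)=\lim_n\mathbb P(M_n>\varepsilon)\le\mathbb P(M>0)\le\lim_n\mathbb P(M_n>0)=F(x,y).$$

Since $\mathbb P(M>0)=\Psi(x,y)$, letting $\varepsilon\to0$ proves (4.6).

By (2.4), formula (1.3) holds on $\{x+X(t)>0\}$. For the remaining case, note that for the list of $X$

$$X(t)+T(\infty)>0.\tag{4.7}$$

Indeed, either $T(\infty)=\infty$, or $X$ has bounded variation and the left-hand side is $t$ times its drift. Thus $\gamma<\infty$ on $\{x+X(t)\le0\}$, and the right-hand side of (1.3) equals $1$ there. So does the left-hand side. This is clear if $x+X(t)<0$. If $x+X(t)=0$, it follows by letting $y\downarrow0$ in (4.6), since (2.3) is nonincreasing in $y$. □

If there are no jumps, then $\gamma=2x/v$, and (4.6) is the formula $e^{-2xy/v}$ for a Brownian bridge. For a single claim $a>x$ and $v=0$, we have $\gamma=e_1/(a-x)$ and $\Psi(x,y)=(a-x)/(a-x+y)$. In general, (4.6) shows that $\Psi$ is completely monotone in the final surplus $y$.

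Next we restate the theorem as a decomposition of $X(t)$ at its infimum. Define

$$\widehat\psi_t(r):=r\,(X(t)+T(r))=rX(t)+\frac{\varsigma^2t}2r^2+\sum_i(rJ_i-e_i)^+.$$

This function is convex and vanishes at $0$. By (4.7) it tends to infinity. Hence the equation $\widehat\psi_t(\eta)=e_0$ has a unique root $\eta>0$.

COROLLARY 4.5. *Conditionally on $\mathcal G$,*

$$\big(X(t)-I(t),\,-I(t)\big)\overset{d}{=}\big(e_0/\eta,\;T(\eta)\big).\tag{4.8}$$

PROOF. On both sides the difference of the two coordinates is $X(t)$. It is therefore enough to compare the second coordinates. Let $x>0$ and $y=x+X(t)$. Then $T(\eta)>x$ is equivalent to $e_0/\eta>y$.

If $y\le0$, this always holds, and ruin is certain. If $y>0$, it is equivalent to $\widehat\psi_t(e_0/y)>e_0$, that is, to $T(e_0/y)>x$. Now apply (4.6). □

Since $\mathbb E(ra-e_1)^+=e^{-ra}-1+ra$, we have $\mathbb E\widehat\psi_t(r)=t\psi(r)$ when $X(t)$ is integrable. At an exponential time with parameter $q$, the variable $X-I$ has the law of $e_0/\Phi(q)$. Formula (4.8) says that the same description holds at a fixed time, provided that the equation $\psi(\Phi(q))=q$ is replaced by its random version $\widehat\psi_t(\eta)=e_0$.

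REMARK 4.6. For the perturbed risk process, (4.1) splits as $T=T_C+T_Z$. The two processes are independent, and each is built from one source of risk only. This is the finite-horizon form of the splitting of the ladder height process in [9], Theorem 5.3. Indeed, if $d>0$, the exponential formula for Poisson processes and monotone convergence give

$$\lim_{t\to\infty}\mathbb Ee^{-\beta T(r/t)}=\exp\{-r(\psi(\beta)/\beta-d)\}.$$

The limit is the law at time $r$ of the ladder height process of $-X$ without killing. The killing at rate $d$ comes from $te_0/(x+X(t))\to e_0/d$.

The next corollary shows that the dependence on $y$ is almost the same for all claim lists.

COROLLARY 4.7. *Suppose that $T(\infty)>x$. Then $m:=\mathbb E\gamma(x)$ is finite, and*

$$\frac{ym}{1+ym}\le1-\Psi(x,y)\le1-e^{-ym},\qquad y>0.\tag{4.9}$$

*The lower bound is attained by a single claim and the upper bound by a Brownian bridge. The ratio of the two bounds is less than $1.3$.*

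PROOF. For a finite list, $\gamma=\min\{g_A((e_i)_{i\in A}):a_A>x\}$, which is a concave function of $(e_i)$. Marginals of log-concave functions are log-concave [14], so $r\mapsto\mathbb P(\gamma>r)$ is log-concave. By Lemma 4.3 this remains true for every list. Since $\gamma<\infty$ a.s., it follows that $m<\infty$.

The upper bound is Jensen's inequality. For the lower bound, log-concavity shows that $\mathbb P(\gamma>r)-e^{-r/m}$ changes sign at most once, from positive to negative. Its integral over $(0,\infty)$ is zero. Hence its integral against the decreasing function $ye^{-yr}$ is nonnegative, and this is the lower bound.

Finally, $\sup_{w>0}(1-e^{-w})(1+w)/w=1.298\ldots$. □

## 5. A Lundberg inequality given the claims

Theorem 4.4 replaces the dependent increments of $Y$ by a sum of independent variables which increase with $r$. We apply an exponential change of measure to this sum.

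Consider first one claim $a>0$, and let $\xi=(a-e_1/r)^+$. Its law $P_r$ has an atom $e^{-ra}$ at $0$ and density $re^{-r(a-b)}$ on $(0,a)$. For $r,\kappa\ge0$ with $\lambda:=r+\kappa>0$, put

$$\varphi_a(r,\kappa):=\mathbb Ee^{\kappa\xi}=1+\kappa\int_0^ae^{\kappa b}(1-e^{-r(a-b)})\,db=\frac{\kappa e^{-ra}+re^{\kappa a}}{\lambda},\tag{5.1}$$

where $\xi=0$ if $r=0$. The middle expression shows that $\varphi_a$ is nondecreasing in $a$ and concave in $r$, and that $\varphi_a(0,\kappa)=1$. The last expression shows that, for $0\le s\le1$,

$$\varphi_a(s\lambda,(1-s)\lambda)=\mathbb E\exp\{\lambda a(\mathbb 1_{\{U_1\le s\}}-s)\}\le e^{\lambda^2a^2/8}.\tag{5.2}$$

The inequality is Hoeffding's lemma [8].

Fix $\kappa\ge0$, write $\varphi=\varphi_a(r,\kappa)$, and let $\widetilde P_r(db)=e^{\kappa b}P_r(db)/\varphi$. The key step compares the rates at which mass crosses a level under $P_r$ and under $\widetilde P_r$.

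LEMMA 5.1. *For all $r>0$ and all real $b$,*

$$\partial_r\widetilde P_r(\xi>b)\ \ge\ \frac{e^{\kappa b}}{\varphi^2}\,\partial_rP_r(\xi>b)\ \ge0.\tag{5.3}$$

PROOF. Both derivatives vanish unless $0\le b<a$. In that case put

$$\ell=a-b,\qquad w=\int_0^\ell e^{\lambda u}\,du\ge\ell,\qquad k=e^{\kappa b-r\ell}.$$

Since $P_r(\xi>b)=1-e^{-r\ell}$, we have $e^{\kappa b}\partial_rP_r(\xi>b)=k\ell$. Let $D:=\mathbb E[e^{\kappa\xi};\xi>b]=rkw$. Integration by parts gives

$$D=e^{\kappa b}P_r(\xi>b)+\kappa\int_b^ae^{\kappa u}P_r(\xi>u)\,du,$$

and therefore

$$\partial_rD=k\ell+\kappa k\int_0^\ell(\ell-u)e^{\lambda u}\,du=k\Big[\ell+\frac\kappa\lambda(w-\ell)\Big].$$

Put $\delta:=r\,\partial_r\varphi/\varphi$. Since $\widetilde P_r(\xi>b)=D/\varphi$, we obtain

$$\varphi\,\partial_r\widetilde P_r(\xi>b)=\partial_rD-\delta kw=k\Big[(1-\delta)\ell+\Big(\frac\kappa\lambda-\delta\Big)(w-\ell)\Big].\tag{5.4}$$

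It remains to bound $\delta$ in two ways. By (5.1),

$$r\,\partial_r(\lambda\varphi)=re^{\kappa a}-r\kappa ae^{-ra}\le\lambda\varphi .$$

Hence $\delta+r/\lambda\le1$, that is, $\delta\le\kappa/\lambda$. By concavity, $\varphi-r\,\partial_r\varphi\ge\varphi_a(0,\kappa)=1$, that is, $1-\delta\ge1/\varphi$. Thus (5.4) is at least $k\ell/\varphi$, which is (5.3). □

Now let the list be finite, with nonzero claims $a_1\ge\dots\ge a_n$. Put $a_0:=a_1$, so that the largest claim is counted twice, and define

$$K(r,\kappa):=\sum_{i=0}^n\log\varphi_{a_i}(r,\kappa)-yr-\kappa x.$$

This function is concave in $r$.

PROPOSITION 5.2. *For every $\kappa\ge0$, we have $\Psi(x,y)\le\sup_{r\ge0}e^{K(r,\kappa)}$.*

PROOF. Let $\xi_1,\dots,\xi_n$ be the summands of $T(r)$, and let $S_i$ be the sum of all of them except $\xi_i$. Let $\widetilde{\mathbb P}_r$ be the product of their tilted laws. The law of each $\xi_i$, tilted or not, is continuously differentiable in $r>0$ in total variation norm. The product rule gives

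$$\partial_r\mathbb P(T(r)>x)=\sum_{i=1}^n\int \partial_rP_r(\xi_i>b)\big|_{b=x-u}\ \mathbb P(S_i\in du),$$

and the same formula holds under $\widetilde{\mathbb P}_r$. Moreover,

$$\widetilde{\mathbb P}_r(S_i\in du)=e^{\kappa u}\,\mathbb P(S_i\in du)\prod_{1\le j\le n,\ j\ne i}\varphi_{a_j}^{-1}.$$

Apply Lemma 5.1 to each term, and use $\varphi_{a_i}\le\varphi_{a_0}$. This gives

$$e^{-yr}\,\partial_r\mathbb P(T(r)>x)\le e^{K(r,\kappa)}\,\partial_r\widetilde{\mathbb P}_r(T(r)>x).$$

Since $\mathbb P(T(r)>x)=\mathbb P(\gamma<r)$, the left-hand side integrates over $r>0$ to $\mathbb Ee^{-y\gamma}=\Psi(x,y)$. The derivative on the right-hand side is nonnegative, and its integral is at most $1$. □

THEOREM 5.3. *For every claim list and all $x,y,\lambda>0$,*

$$\Psi(x,y)\le e^{\lambda^2a_1^2/8}\max_{0\le s\le1}\mathbb E\exp\{\lambda(Y(s)-(1-s)x-sy)\},\tag{5.5}$$

$$\Psi(x,y)\le\exp\Big\{-\frac{2x\min(x,y)}{V+a_1^2}\Big\}.\tag{5.6}$$

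*In particular, (1.4) holds.*

PROOF. Suppose first that the list is finite. For $0\le r\le\lambda$, let $g(r)$ be the partial derivative of $K$ in its first variable, evaluated at $(r,\lambda-r)$. The function $g$ is continuous, and $g(\lambda)=-y<0$.

If $g(0)\le0$, let $r_0=0$. Otherwise let $r_0$ be the smallest zero of $g$. Put $\kappa_0=\lambda-r_0$. By concavity, $r_0$ maximizes $K(\cdot,\kappa_0)$ over $[0,\infty)$. Proposition 5.2 therefore gives

$$\Psi(x,y)\le e^{K(r_0,\kappa_0)}.\tag{5.7}$$

Now use (5.2) with $s=r_0/\lambda$, as an equality for $i\ge1$ and as an inequality for $i=0$. This proves (5.5).

Since $\Psi$ is nonincreasing in $y$, it suffices to prove (5.6) for $y\le x$. Put $W=V+a_1^2$ and choose $\lambda=4y/W$. At a point with $r=\kappa$, writing $u=\kappa a$, formula (5.1) gives

$$\partial_r\log\varphi_a=\frac{\sinh u-ue^{-u}}{2\kappa\cosh u}\le\frac{u\sinh u}{2\kappa\cosh u}\le\frac{\kappa a^2}2,$$

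where we used $\sinh u\le u\cosh u$ twice. Hence $g(\lambda/2)\le\lambda W/4-y=0$, so that $\kappa_0\ge\lambda/2=2y/W$. By (5.2),

$$K(r_0,\kappa_0)\le\frac{\lambda^2W}8-\lambda y-\kappa_0(x-y)\le-\frac{2y^2}W-\frac{2y(x-y)}W=-\frac{2xy}W.$$

Together with (5.7), this proves (5.6).

For a general list, apply these bounds to $\mathbf a^{(n)}$. We saw in the proof of Theorem 4.4 that $\Psi_n\to\Psi$. Also $V_n\to V$, and the largest claim of $\mathbf a^{(n)}$ tends to $a_1$. Finally, $\log\mathbb Ee^{\lambda Y_n(s)}\to\log\mathbb Ee^{\lambda Y(s)}$ uniformly in $s$. Indeed, by (5.2) the omitted claims contribute at most $\lambda^2\sum_{i>n}a_i^2/8$. By Taylor's formula the additional claims contribute $v\lambda^2s(1-s)/2+O(n^{-1/2})$.

Inequality (1.4) follows from (2.4) on $\{x+X(t)>0\}$. On the complement its right-hand side is at least $1$. □

For the list of $X$, the number $V$ is the quadratic variation of $X$ on $[0,t]$. The Brownian bridge shows that the constant $2$ in (5.6) cannot be increased. A single claim shows that $\min(x,y)$ cannot be replaced by $y$.

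REMARK 5.4. Inequality (5.5) is false without a prefactor. Take $v=2$, a single claim $a_1=x$, and $\lambda=y/2$. Then $\gamma=\min(x,\sqrt{e_1})$, so

$$\Psi(x,y)\ge\mathbb Ee^{-y\sqrt{e_1}}\sim 2/y^2\qquad\text{as }y\to\infty.$$

On the other hand, the expectation in (5.5) equals

$$e^{-y^2s(1+s)/4}\big(s+(1-s)e^{-xy/2}\big)\le \frac4{ey^2}+e^{-xy/2},$$

and $4/e<2$.

The case $x=y$ and $v=0$ of (5.6) is a statement about weighted samples.

COROLLARY 5.5. *Let $\zeta_1,\dots,\zeta_n$ be i.i.d. with distribution function $F$, and let $w_1,\dots,w_n>0$. For every $x>0$,*

$$\mathbb P\Big(\sup_u\sum_iw_i\big(\mathbb 1_{\{\zeta_i\le u\}}-F(u)\big)>x\Big)\le\exp\Big\{-\frac{2x^2}{\sum_iw_i^2+\max_iw_i^2}\Big\}.$$

PROOF. Write $\zeta_i=F^{-1}(U_i)$. The supremum is then at most $\sup_sY(s)$ for the list of weights, and (5.6) applies. □

For equal weights, the inequality of Massart [11], as completed by Reeve [15], gives this bound without the term $\max_iw_i^2$. We have not been able to decide whether $a_1^2$ can be removed from (5.6) for all claim lists.
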